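# The Gross–Zagier factorization at every level and for all pairs of discriminants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a formula for the intersection number of two CM cycles of distinct discriminants on an arbitrary modular curve. It holds at every prime, including primes dividing the level, the conductors or both discriminants. It gives the prime factorization of the resultants of class polynomials for every Hauptmodul of a congruence subgroup of $\mathrm{SL}_2(\mathbb Z)$. We evaluate it in closed form for $j$, $\gamma_2$, $\omega_2$ and the Weber functions. This extends the theorems of Roskam and of Li–Yang to discriminants that need not be coprime or fundamental, weakens Roskam's congruence conditions, and proves the Lauter–Viray conjecture in corrected form.

## 1. Introduction

Throughout, $d_1,d_2$ are negative discriminants with $|d_1|<|d_2|$, and $D=d_1d_2$. The order $\mathcal O_i$ of discriminant $d_i$ has conductor $\mathfrak c_i$, class number $h_i$ and $w_i$ units. Put $h_i'=2h_i/w_i$.

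### 1.1. Previous results

For coprime fundamental discriminants the following are known.

- Gross and Zagier [GZ] factored the norm of $j(\tau_1)-j(\tau_2)$. Gross, Kohnen and Zagier [GKZ] computed intersections of Heegner divisors on $X_0(N)$.
- Roskam [Ro] treated $\gamma_2=j^{1/3}$ for $d_1\equiv d_2\equiv2\pmod 3$, and $\omega_2=2^{12}\Delta(2\tau)/\Delta(\tau)$ and its conjugates for $d_1\equiv d_2\equiv1\pmod 8$. Other proofs for $\omega_2$ are in [YY, TY].
- Li and Yang [LY] proved the Yui–Zagier conjecture [YZ] for the Weber functions $\mathfrak f^{24/s}$, with $d_i\equiv1\pmod 8$ and $3\nmid D$. Further particular Hauptmoduln are treated in [Ye, YYY].
- Love, Studnia and Vonk [LSV] computed intersections of Heegner divisors at all primes on a smooth model of the non-split Cartan curves.

Beyond this case, Li, Yang and Ye [LYY] treated the Weber functions when $D$ is a square. For $j$, Lauter and Viray [LV] gave a computable formula at odd primes, and a closed formula in special cases such as squarefree $d_1$. They conjectured a closed formula when $(\mathfrak c_1,\mathfrak c_2)=1$.

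On the local side, Gross and Keating [GK] computed multiplicities at level one, and Q. Li [Li] expressed multiplicities in Lubin–Tate towers as integrals over compact groups.

### 1.2. The general formula

Let $G=\mathrm{GL}_2(\hat{\mathbb Z})$ and let $U\subset G$ be any open subgroup containing $-1$. Let $Y_U/\mathbb Q$ be the coarse moduli curve of elliptic curves $E$ with a $U$-orbit of bases $\eta=(\eta_1,\eta_2)^t$ of the Tate module.

Let $\Sigma_d=\prod_p\Sigma_{d,p}$ be the set of primitive binary quadratic forms $Q=[a,b,c]$ of discriminant $d$ over $\hat{\mathbb Z}$. Put
$$\xi_Q=\begin{pmatrix}-b&-2c\\2a&b\end{pmatrix},\qquad B(Q_1,Q_2)=\tfrac12\operatorname{tr}(\xi_{Q_1}\xi_{Q_2})=b_1b_2-2a_1c_2-2a_2c_1 .$$
The group $G$ acts transitively on $\Sigma_d$ by conjugating $\xi_Q$. If $\operatorname{End}E$ has discriminant $d$, then $\sqrt d\,\eta=\xi_Q\eta$ for some $Q\in\Sigma_d$, the *type* of $(E,\eta)$. Its sign depends on the choice of $\sqrt d\in\operatorname{End}E$. The root $\tau_Q$ of a positive definite form $Q$ has type $\pm Q$.

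For a $U$-stable set $\Omega=-\Omega\subset\Sigma_d$ put
$$Z(\Omega)=\sum_{P\in Y_U(\bar{\mathbb Q})\text{ of type in }\Omega}m_P\,[P],\qquad m_P=\frac2{\#\operatorname{Aut}P}.$$
This cycle is defined over $\mathbb Q$. By the main theorem of complex multiplication, every Galois orbit of CM points is the support of such a cycle. Fix $Z_i=Z(\Omega_i)$ with $\Omega_i\subset\Sigma_{d_i}$.

Let $\ell$ be a prime and $W=W(\bar{\mathbb F}_\ell)$. Choose $N=N'\ell^n$, with $N'\ge3$ prime to $\ell$, such that $U$ contains the principal congruence subgroup $U(N)$. Let $\mathcal Y/W$ be the regular Katz–Mazur model [KM] of $Y(N)=Y_{U(N)}$, and let $\pi:Y(N)\to Y_U$ be the projection. Define
$$(Z_1\cdot Z_2)_\ell=\frac{(\overline{\pi^*Z_1}\cdot\overline{\pi^*Z_2})_{\mathcal Y}}{\deg\pi}.$$
By the projection formula this is independent of $N$, and it is the usual intersection number if $\mathcal Y/U$ is regular.

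For a finite adele $\mathbf x$ define
$$\kappa(Q_1,Q_2)=\#\{g\in U\backslash G:\ gQ_1\in\Omega_1,\ gQ_2\in\Omega_2\},\qquad \rho(\mathbf x)=\sum_{B(Q_1,Q_2)=\mathbf x}\kappa(Q_1,Q_2),$$
where the sum is over $G$-orbits in $\Sigma_{d_1}\times\Sigma_{d_2}$. If $U$ contains the scalars, $\rho(\mathbf x)$ is the number of $U$-orbits of pairs in $\Omega_1\times\Omega_2$ with $B=\mathbf x$.

**Theorem 1.** *For every prime $\ell$,*
$$\boxed{\;(Z_1\cdot Z_2)_\ell=\frac12\sum_{x\in\mathbb Z,\ x^2<D}\ \int_{\mathbb Q_\ell^\times}\rho(x+u)\,d^\times u\;+\;\Lambda_\ell\;}$$
*Here $u$ is added to the $\ell$-component of $x$, and $\mathbb Z_\ell^\times$ has volume $1$. The term $\Lambda_\ell$ is zero unless $d_2=\ell^{2k}d_1$ for some $k$.*

*If $d_2=\ell^{2k}d_1$, then $\Lambda_\ell$ is $h_1'$ times the mean of $\kappa(Q_1,Q_2)$, where $Q_2=\ell^kQ_1$ away from $\ell$ and the $\ell$-components are distributed as follows.*

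- *If $\ell$ does not split in $\mathbb Q(\sqrt{d_1})$, their density is proportional to $|B(Q_1,Q_2)-\ell^kd_1|_\ell^{-1}$ with respect to the product of the invariant measures.*
- *If $\ell$ splits, they are $[0,b,c_1]$ and $[0,\ell^kb,c_2]$, where $b^2=d_1$ and $c_1,c_2\in\mathbb Z_\ell$ are independent and uniform subject to primitivity.*

The proof shows that each integral reduces to a finite sum.

Now let $f$ be a *Hauptmodul*: a regular function on $Y_U$, defined over $\mathbb Q$, of degree one on each geometric component. We read $f(P)-f(P')$ as $1$ if $P,P'$ lie on different geometric components. Put
$$R_f=\prod_{P_1\in Z_1,\ P_2\in Z_2}|f(P_1)-f(P_2)|^{m_{P_1}m_{P_2}}.$$
This is a rational power of a rational number.

Let $\mathcal C$ be the set of components of the special fibre of $\mathcal Y/U$. To a CM point $P=(E,\eta)$ with order $\mathcal O$ we attach a probability measure $\sigma_P$ on $\mathcal C$.

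- If $E$ has ordinary reduction, $\sigma_P$ is the point mass at the unique component through the reduction of $P$.
- Otherwise each primitive $y\in T_\ell E$ determines a component through the reduction, namely the one on which $y$ vanishes [KM, 13.7]. Then $\sigma_P$ is the law of this component when $y$ has density proportional to the index $[T_\ell E:\mathcal O_\ell y]$.

Put $\sigma_i=\sum_{P\in Z_i}m_P\sigma_P$.

**Theorem 2.** *For every Hauptmodul $f$ and every prime $\ell$,*
$$v_\ell(R_f)=(Z_1\cdot Z_2)_\ell+\sum_{C,C'\in\mathcal C}\beta_f(C,C')\,\sigma_1(C)\,\sigma_2(C').$$
*The matrix $\beta_f$ depends only on $f$ and $\ell$. Its entry $\beta_f(C,C')$ is the mean of $v_\ell(f(P)-f(P'))$ over the inertia conjugates of any two points $P,P'$ that have ordinary reductions on $C,C'$ and incongruent $j$-invariants.*

### 1.3. Closed formulas

Let $m=(D-x^2)/4$ be a positive integer and let $g=(d_1,d_2)$. Define a multiplicative function $\varepsilon$ on the divisors of $m$ as follows. For $k\ge1$, put $\varepsilon(p^k)=\left(\frac{d_i}p\right)^k$ if $p\nmid d_i$, and let $\varepsilon(p^k)$ be the Hilbert symbol $(d_1,-m)_p$ if $p\mid g$. For $M\mid m$ put
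$$F(M)=\prod_{nn'=M,\ (n,n',g)=1}n^{\varepsilon(n')},$$
and put $F(M)=1$ if $M\notin\mathbb Z$. For $g=1$ this is the function of Gross and Zagier.

Following [YZ], put $\psi(Q)=b(a-c-ac^2)$. We consider four cases, each with a factor $\Phi_f(m)$. In each case $U$ is the stabilizer of $f$.

**(a)** $f=j$, with no condition on the $d_i$, and $\Omega_i=\Sigma_{d_i}$. Put $\Phi_f(m)=F(m)$.

**(b)** $f=\gamma_2$, with $3\nmid D$, and $\Omega_i=\{Q:3\mid\psi(Q)\}$. Put
$$\Phi_f(m)=\prod_{r\mid3,\ \ m/r^2\equiv d_1+d_2-1\ (3/r)}F(m/r^2)^\delta .$$

**(c)** $f=\mathfrak f^{24/s}$, where $\mathfrak f=q^{-1/48}\prod_{n\ge1}(1+q^{n-1/2})$ and $s\mid24$. Here $d_i\equiv1\pmod8$, $(s,D)=1$, and $\Omega_i=\{Q:a,c\text{ even},\ 2s\mid\psi(Q)\}$. Put
$$\Phi_f(m)=\prod_{r\mid s,\ \ m/4r^2\equiv19(d_1+d_2-1)\ (s/r)}F(m/4r^2)^\delta .$$

**(d)** $f=\omega_2$, with $\mathfrak c_i$ odd and $d_i\not\equiv5\pmod 8$, and $\Omega_i=\{Q:2\mid a\}$. Put $\Phi_f(m)=F(m/2)^{2/(2,g)}$.

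Here $\delta=\frac12$ if $3$ divides the level of $f$ and $d_1\equiv d_2\equiv2\pmod3$, and $\delta=1$ otherwise. Define
$$\Pi_f(d_1,d_2)=\prod_{x^2<D,\ x\equiv D\ (2)}\Phi_f\Big(\frac{D-x^2}4\Big),\qquad c(k_1,k_2)=\sum_{k\mid(k_1,k_2)}k\,\mu\Big(\frac{k_1}k\Big)\mu\Big(\frac{k_2}k\Big).$$
The product $\Pi_f$ is symmetric, and it also makes sense for equal arguments. Let $H_i=\prod_{P\in Z_i}(X-f(P))$ be the class polynomial.

**Theorem 3.** *In cases (a)–(d),*
$$|\operatorname{Res}(H_1,H_2)|^{8/w_1w_2}=V\prod_{k_1\mid\mathfrak c_1,\ k_2\mid\mathfrak c_2}\Pi_f\big(d_1/k_1^2,\ d_2/k_2^2\big)^{c(k_1,k_2)}.$$
*Here $V=1$, except that $V$ has a factor $2^{6\deg Z_1\deg Z_2}$ in case (d), and a factor $\ell^{2\deg Z_1}$ if $d_2=\ell^{2k}d_1$ with $\ell$ prime.*

For example, take $f=j$ and $(d_1,d_2)=(-12,-16)$. The right side is
$$\frac{\Pi_j(-12,-16)\,\Pi_j(-3,-4)^3}{\Pi_j(-12,-4)\,\Pi_j(-3,-16)}=\frac{2^{10}3^{10}11^423^247^2\cdot12^3}{2^63^411^2\cdot2^43^311^2}=(287496-54000)^2 .$$
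For $f=\gamma_2$ and $(-7,-28)$ it is $2^2\cdot3^{11}5^2/3^5=(255+15)^2$.

### 1.4. What is new

Theorems 1 and 2 place no restriction on the level, the prime, the Galois orbits or the two distinct discriminants.

For coprime fundamental discriminants, Roskam's Theorem 4 concerns case (b) with $d_i\equiv2\pmod 3$. His Theorem 5 is (c) with $s=1$ together with (d) for odd $d_i$. The theorem of Li and Yang is (c) with $3\nmid D$. Theorem 3 removes coprimality and fundamentality from all of these. It also covers the remaining classes prime to $3$ for $\gamma_2$, and even discriminants for $\omega_2$. Case (a) proves the Lauter–Viray conjecture, with the corrections explained in §7, and drops its hypothesis on the conductors. We do not treat $d_1=d_2$.

Proposition 6 below is a form of the height two case of Q. Li's formula, and the idea of passing to high level is his. We give a direct proof in the form we need. Intersections of CM points with vertical components, used in §5, were studied by Disegni [Di]. The level one multiplicities in Lemma 7 can also be extracted from [GK]; we derive them from the integral in Theorem 1.

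## 2. Pairs of forms

Let $\xi_1,\xi_2$ be trace zero elements of a quaternion algebra over $\mathbb Q$ or $\mathbb Q_p$, with $\xi_i^2=d_i$ and $\frac12\operatorname{tr}(\xi_1\xi_2)=x$. Put $m=m(x)=(D-x^2)/4$ and $\theta_i=(d_i+\xi_i)/2$. Then
$$\operatorname{tr}(\theta_1\theta_2)=(D+x)/2. \tag{1}$$
The element $(\xi_1\xi_2-x)/2$ anticommutes with both $\xi_i$ and has square $-m$. So if $m\neq0$, the pair generates the algebra, which is $\mathbb B_x=(d_1,-m)=(d_2,-m)$. The algebra $\mathbb B_x$ contains exactly one such pair up to conjugacy, and the centralizer of the pair is the centre. Write $\chi_p(x)=(d_1,-m)_p$.

Call $x$ *admissible* at $p$ if $x\in D+2\mathbb Z_p$. In that case $\theta_1,\theta_2$ generate a $\mathbb Z_p$-order of reduced discriminant $m$. The integral elements of a local division algebra form a ring, so (1) gives
$$\chi_p(x)=-1\ \Longrightarrow\ x\text{ is admissible at }p\text{ and }p\mid m. \tag{2}$$

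If $\chi_p(x)=1$, fix a pair $\theta_1,\theta_2$ in $M_2(\mathbb Q_p)$. The $\mathrm{GL}_2(\mathbb Z_p)$-orbits of pairs of forms over $\mathbb Z_p$ with invariants $(d_1,d_2,x)$ then correspond to the homothety classes of lattices stable under $\theta_1$ and $\theta_2$. The form $Q_i$ is primitive exactly when $\theta_i$ is not scalar modulo $p$.

Thus $\Sigma_{d,\ell}$ is the set of matrices with a given characteristic polynomial that are not scalar modulo $\ell$. These are the $\mathbb Z_\ell$-points of a smooth surface with the $\mathrm{PGL}_2$-invariant gauge form $da\wedge dc/b=da\wedge db/2a$. Let $dQ$ be the associated measure. Counting points modulo $\ell^n$ gives
$$\ell^{2n}\operatorname{vol}\Sigma_{d,\ell}=\#\mathrm{GL}_2(\mathbb Z/\ell^n)\big/\#(\mathcal O/\ell^n)^\times\qquad(n\ge1), \tag{3}$$
where $\mathcal O$ is the order of discriminant $d$.

**Lemma 4.** *For a measurable $\mathrm{GL}_2(\mathbb Z_\ell)$-invariant function $\phi\ge0$ on $\Sigma_{d_1,\ell}\times\Sigma_{d_2,\ell}$,*
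$$\iint\phi\,dQ_1\,dQ_2=(1-\ell^{-2})\int_{\mathbb Q_\ell}\Big(\sum_{\text{orbits with }B=y}\phi\Big)\frac{dy}{|2|_\ell}.$$

*Proof.* Over $y^2\ne D$, the map $B$ on pairs of forms is a $\mathrm{PGL}_2$-torsor. The Haar measure dual to the basis $E_{12},E_{21},E_{11}$ of $\mathfrak{pgl}_2$ gives $\mathrm{PGL}_2(\mathbb Z_\ell)$ volume $1-\ell^{-2}$. It remains to show that the product of the two gauge forms takes the value $\pm\frac12$ on $E_{12},E_{21},E_{11},\partial_y$.

By invariance we may extend scalars and assume $Q_1=[0,b_1,0]$. Then $y=b_1b_2$ and $a_2\neq0$. The first two vectors move $c_1$ and $a_1$ at speed $\pm b_1$, so the first form gives $\pm b_1$. The last two can be taken to fix $Q_1$. The vector $E_{11}$ fixes $b_2$ and moves $a_2$ at speed $\pm a_2$, while $\partial_y$ moves $b_2$ at speed $1/b_1$. So the second form gives $\pm1/(2b_1)$. ∎

## 3. Local intersections at high level

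Let $L=\operatorname{Frac}W$, let $\bar W$ be the ring of integers of $\bar L$, and let $v$ be the valuation with $v(\ell)=1$. Fix $\bar{\mathbb Q}\subset\bar L$. CM points extend to $\mathcal Y(\bar W)$. For $P\in\mathcal Y(\bar W)$, let $\bar P$ be the corresponding horizontal prime divisor and put $\deg P=[L(P):L]$. Define
$$\langle P_1,P_2\rangle=\frac{(\bar P_1\cdot\bar P_2)}{\deg P_1\deg P_2}.$$

Fix a supersingular curve $\bar E/\bar{\mathbb F}_\ell$ with a level $N'$ structure. Fix a coordinate on the formal group of its universal deformation over $W[[t]]$. There is one point of $\mathcal Y$ above these data; let $R$ be its completed local ring. For $y\in\mathbb Z_\ell^2$, let $X_y\in R$ be the coordinate of the corresponding universal $\ell^n$-torsion point. If $n\ge1$ and $y,y'$ is a basis, then $X_y,X_{y'}$ is a regular system of parameters of $R$ [KM, Ch. 5].

Let $\mathcal O$ be an order in an imaginary quadratic field $K$, and let $\varphi:\mathcal O\to\operatorname{End}\bar E$ be an embedding that is optimal away from $\ell$. Let $e$ be the ramification index of $\ell$ in $K$, and put $\nu=e\,[\mathcal O_{K,\ell}^\times:\mathcal O_\ell^\times]$. We use the following theorem of Gross [Gr], combined with the Serre–Tate theorem.

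> There are exactly $\nu$ lifts $E$ of $\bar E$ to $\bar W$ with $\operatorname{End}E=\varphi(\mathcal O)$. If $\mathcal O_\ell$ is maximal, they are defined over $LK$ and their formal groups are Lubin–Tate groups for $K_\ell$. Otherwise they satisfy $v(t)=1/\nu$.

The factor $e$ accounts for the two embeddings $K\to\bar L$ in the ramified case.

**Lemma 5.** *Let $E$ be such a lift and let $P\in\mathcal Y(\bar W)$ lie above it. For large $n$ we have $\deg P=\nu\,\#(\mathcal O/\ell^n)^\times$, and the coordinate $X$ of any $\mathcal O$-generator of $E[\ell^n]$ is a uniformizer of $L(P)$.*

*Proof.* Let $\ell^c=[\mathcal O_{K,\ell}:\mathcal O_\ell]$ and put
$$\nu_n=e\,[\mathcal O_{K,\ell}^\times:1+\ell^n\mathcal O_\ell]=\nu\,\#(\mathcal O/\ell^n)^\times=e\,\ell^c\,\#(\mathcal O_K/\ell^n)^\times .$$
The module $T_\ell E$ is free of rank one over $\mathcal O_\ell$. Let $\phi:E\to E_0$ be the isogeny of degree $\ell^c$ with $T_\ell E_0=\mathcal O_KT_\ell E$.

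The curve $E_0$ is defined over $LK$. The group $\operatorname{Gal}(\bar L/LK)$ acts trivially on $E_0[N']$, and acts on $T_\ell E_0$ through $\mathcal O_{K,\ell}^\times$. Elements acting through $1+\ell^n\mathcal O_\ell$ preserve $T_\ell E$ and fix $P$. Hence $\deg P\le\nu_n$.

The point $\phi(X)$ generates $E_0[\ell^n]$ over $\mathcal O_K$, so $v(\phi(X))=\ell^c/\nu_n$ by Lubin–Tate theory. This tends to $0$ as $n$ grows, and the reduction of the power series $\phi$ has order $\ell^c$. So $v(X)=1/\nu_n$ for large $n$. Since $X\in L(P)$, both assertions follow. ∎

Now take two such embeddings $\varphi_i:\mathcal O_i\to\operatorname{End}\bar E$ with lifts $E_i$, and put $x=\frac12\operatorname{tr}\big(\varphi_1(\sqrt{d_1})\varphi_2(\sqrt{d_2})\big)$.

**Proposition 6.** *For all large $n$ the following holds. Choose any bases of $T_\ell E_1$ and $T_\ell E_2$, with types $Q_1,Q_2$, and let $P_1,P_2$ be the resulting points. Then*
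$$(\bar P_1\cdot\bar P_2)=\Big|\frac{x-B(Q_1,Q_2)}2\Big|_\ell^{-1}.$$

*Proof.* **The right side is bounded.** By compactness it suffices to show that $B(Q_1,Q_2)\ne x$. If $x^2\neq D$, this holds because $\mathbb B_x$ is ramified at $\ell$. Suppose $x^2=D$. Then the $\varphi_i$ have images in the same field, so $d_2=\ell^{2k}d_1$ with $k\ge1$. If $B(Q_1,Q_2)=x$, then $Q_2-(x/d_1)Q_1$ is isotropic and lies in the anisotropic plane $Q_1^\perp$. Hence $Q_2=\pm\ell^kQ_1$, contradicting primitivity.

Fix $M\ge2$ larger than the bound. Let $\varpi$ be a uniformizer of a finite extension of $W$ over which the $E_i$ and their endomorphisms are defined. Take $n$ so large that Lemma 5 applies and $v(\varpi)\ge M/\deg P_i$ for both $i$.

Use the two bases to identify both Tate modules with $\mathbb Z_\ell^2$. Let $y_i$ generate $\mathbb Z_\ell^2$ over $\mathbb Z_\ell[\theta_i]$. Write
$$y_2=\alpha y_1,\qquad\theta_2y_2=\alpha'y_1 ,$$
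where $\alpha,\alpha'$ is a $\mathbb Z_\ell$-basis of $\mathbb Z_\ell[\theta_1]$. Put $X=X_{y_2}$ and $Y=X_{\theta_2y_2}$.

**An equation for $\bar P_2$.** Let $p(T)\in TW[T]$ agree modulo $(\ell,T^M)$ with the power series by which $\theta_2$ acts on the formal group of $\bar E$. At $P_2$ we have $Y=[\theta_2](X)$, so $Y\equiv p(X)$ modulo $X^M$ there. By Lemma 5, $R$ maps onto the ring of integers of $L(P_i)$ for each $i$. Hence some element
$$h=Y-p(X)-X^Mr,\qquad r\in R,$$
vanishes at $P_2$. It is a regular parameter, so it defines $\bar P_2$.

**Its value at $P_1$.** The intersection number is the order of $h(P_1)$ with respect to the uniformizer $T=X_{y_1}(P_1)$. At $P_1$ we have $X=[\alpha](T)$ and $Y=[\alpha'](T)$, and $\varpi\equiv0\pmod{T^M}$. So modulo $T^M$, the element $h(P_1)$ is the difference of the power series of the endomorphisms $\alpha'$ and $\theta_2\alpha$ of the formal group of $\bar E$. The ordinary difference is a unit times the difference in the formal group. The latter has order $|\operatorname{Nrd}(\alpha'-\theta_2\alpha)|_\ell^{-1}$.

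**The reduced norm.** Since $\alpha,\alpha'$ is a basis, $\alpha\overline{\alpha'}=u_0+u\theta_1$ with $u_0\in\mathbb Z_\ell$ and $u\in\mathbb Z_\ell^\times$. The identity
$$\operatorname{Nrd}(\alpha'-\theta_2\alpha)=\mathrm N\alpha'+\mathrm N\theta_2\,\mathrm N\alpha-u_0\operatorname{tr}\theta_2-u\operatorname{tr}(\theta_2\theta_1)$$
holds both in $\operatorname{End}\bar E\otimes\mathbb Z_\ell$ and in $\operatorname{End}(\mathbb Z_\ell^2)$. Only the last term differs between the two rings. In the second ring the left side is $0$, because $\alpha'-\theta_2\alpha$ kills $y_1$. By (1), its value in the first ring is therefore $u\,(B(Q_1,Q_2)-x)/2$. The resulting order is less than $M$, so it is the order of $h(P_1)$. ∎

## 4. Proof of Theorem 1

The ramification index of $\pi$ above $P$ is $1/m_P$. So $\pi^*Z_i$ is the reduced sum of the points of $Y(N)$ with type in $\Omega_i$. The pairing $\langle\ ,\ \rangle$ is $G$-invariant, and $[G:U]\deg\pi=\frac12\#\mathrm{GL}_2(\mathbb Z/N)$. Averaging over $G$ gives
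$$(Z_1\cdot Z_2)_\ell=\frac1{2\,\#\mathrm{GL}_2(\mathbb Z/N)}\sum_{P_1,P_2}\kappa(Q_1,Q_2)\,\langle P_1,P_2\rangle . \tag{4}$$
Here $P_i$ runs over all points of $Y(N)$ of discriminant $d_i$, each taken with both choices of $\sqrt{d_i}$, and $Q_i$ is its type. We take $n$ large.

A pair with a common reduction determines a curve $\bar E$, a level $N'$ structure, and embeddings $\varphi_i:\mathcal O_i\to\operatorname{End}\bar E$ optimal away from $\ell$. Call the pair *degenerate* if the images of the $\varphi_i$ commute. This forces $d_2=\ell^{2k}d_1$.

**Nondegenerate pairs.** Here $\bar E$ is supersingular, and the invariant $x$ is an integer with $x^2<D$. Fix $(\bar E,\varphi_1,\varphi_2)$ and the level $N'$ structure. This fixes the orbit of $(Q_1,Q_2)$ away from $\ell$.

There are $\nu(\mathcal O_i)\,\#\mathrm{GL}_2(\mathbb Z/\ell^n)$ choices of $P_i$, and their types at $\ell$ are equidistributed. By Lemma 5 and (3), this number divided by $\deg P_i$ is $\ell^{2n}\operatorname{vol}\Sigma_{d_i,\ell}$. By Proposition 6 and Lemma 4, these pairs contribute to the sum in (4) the amount
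$$\ell^{4n}\iint\frac{\kappa(Q_1,Q_2)\,dQ_1\,dQ_2}{|(x-B(Q_1,Q_2))/2|_\ell}=\#\mathrm{GL}_2(\mathbb Z/\ell^n)\int_{\mathbb Q_\ell^\times}\Big(\sum_{\substack{\text{orbits at }\ell\\ B=x+u}}\kappa\Big)\,d^\times u .$$
We used $du/|u|_\ell=(1-\ell^{-1})\,d^\times u$. The integrand on the left is locally constant, so the integral is a finite sum.

The triple $(\bar E,\varphi_1,\varphi_2)$ has automorphism group $\{\pm1\}$. So it carries $\frac12\#\mathrm{GL}_2(\mathbb Z/N')$ level $N'$ structures up to isomorphism. Each triple therefore contributes $\frac14\int(\sum\kappa)\,d^\times u$ to $(Z_1\cdot Z_2)_\ell$.

It remains to count the triples with a given $x$. The algebra $\mathbb B_x$ is definite. If it ramifies at a prime $p\ne\ell$, there are no triples and $\rho(x+u)=0$. Otherwise $\mathbb B_x=\operatorname{End}\bar E_0\otimes\mathbb Q$ for a supersingular curve $\bar E_0$.

By §2, every triple then admits a quasi-isogeny $\bar E\to\bar E_0$ carrying $\varphi_1,\varphi_2$ to a fixed pair, and it is unique up to $\mathbb Q^\times$. A quasi-isogeny to $\bar E_0$ is given by a lattice in the prime-to-$\ell$ rational Tate module, together with an arbitrary integer, the $\ell$-adic valuation of its degree. There is no integrality condition at $\ell$, because $\operatorname{End}\bar E\otimes\mathbb Z_\ell$ contains all integral elements. The scalar $\ell$ fixes the lattices and shifts the integer by $2$.

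Hence each orbit of pairs of primitive forms away from $\ell$ with $B=x$ comes from exactly two triples. Their total contribution is $\frac12\int\rho(x+u)\,d^\times u$.

**Degenerate pairs.** Let $d_2=\ell^{2k}d_1$. We first take $U=G$, so that $\kappa=1$. By the projection formula we may then take $n=0$. Fix $P_1$, and consider the lifts of its reduction whose endomorphism ring is $\mathbb Z+\ell^k\varphi_1(\mathcal O_1)$. We claim that their deformation parameters $t_2$ satisfy $\sum v(t_1-t_2)=1$.

In the supersingular case there are $\nu(\mathcal O_2)$ such lifts, and $v(t_2)=1/\nu(\mathcal O_2)<1/\nu(\mathcal O_1)\le v(t_1)$. In the ordinary case, the Serre–Tate parameters of the lifts are all the primitive roots of unity of order $\ell^{v_\ell(\mathfrak c_2)}$. The parameter of $P_1$ is a root of unity of smaller $\ell$-power order. This proves the claim in both cases. So the degenerate pairs contribute $h_1'$ when $\kappa=1$.

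For general $U$ they therefore contribute $h_1'$ times the mean of $\kappa$, with pairs weighted by $\langle P_1,P_2\rangle$. Since $\Omega_2=-\Omega_2$, we may assume $\sqrt{d_2}=\ell^k\sqrt{d_1}$ on $\bar E$. Then $Q_2=\ell^kQ_1$ away from $\ell$. In the supersingular case, Proposition 6 gives the stated density.

In the ordinary case the completed local ring of $\mathcal Y$ is $W[\zeta_{\ell^n}][[z-1]]$, where $z^{\ell^n}$ is the Serre–Tate parameter. The value $z(P_2)$ is a root of unity of order $\ell^{n+v_\ell(\mathfrak c_2)}$, and $z(P_1)$ has smaller order. So $\langle P_1,P_2\rangle$ is the same for all pairs with a common reduction.

By $G$-invariance we may assume that $\eta_2$ spans the kernel of reduction on both curves. The types at $\ell$ are then $[0,b,c_1]$ and $[0,\ell^kb,c_2]$. The bases with the same reduction are obtained by the substitutions $\eta_1\mapsto\eta_1+r\eta_2$, $\eta_2\mapsto u\eta_2$, made independently on each curve. These send $c_i$ to $(c_i-rb_i)/u$. So the $c_i$ are independent and uniform subject to primitivity. ∎

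## 5. Proof of Theorem 2

Let $C$ be a component of the special fibre of $\mathcal Y$, with multiplicity $e_C$. Put $v_C=\operatorname{ord}_C/e_C$ and $\tilde\sigma_P(C)=e_C(\bar P\cdot C)/\deg P$. If $\Psi$ is a rational function whose horizontal divisor $H$ does not contain $\bar P$, then
$$v(\Psi(P))=\frac{(\bar P\cdot H)}{\deg P}+\sum_C\tilde\sigma_P(C)\,v_C(\Psi). \tag{5}$$
Taking $\Psi=\ell$ shows that $\tilde\sigma_P$ is a probability measure.

For a CM point $P$ and large $n$, the image of $\tilde\sigma_P$ on $\mathcal C$ is $\sigma_P$. This is clear for ordinary reduction. At a supersingular point, $\ell$ is a unit times $\prod X_y$, the product over primitive $y$ modulo $\ell^n$; to see this, compare the linear terms of $[\ell^n]$ and $[\ell^{n-1}]$. So $\tilde\sigma_P(C)$ is the sum of $v(X_y(P))$ over those $y$ for which $X_y$ defines $C$. Write $y=\alpha y_0$ with $y_0$ an $\mathcal O_\ell$-generator. As in §3, for large $n$ we have
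$$\deg P\cdot v(X_y(P))=|\mathrm N\alpha|_\ell^{-1}=[T_\ell E:\mathcal O_\ell y],$$
which is the required density.

Let $P,P'\in\mathcal Y(\bar W)$ have images in $Y_U$ that are not conjugate over $L$. Define $\beta(P,P')$ to be the mean of $v(f(P)-f(P'))$ over $L$-conjugates, minus $\sum_{g\in U/\pm U(N)}\langle P,gP'\rangle$. This function is symmetric, and $U$-invariant in each variable.

Apply (5) to $\Psi=\prod(f-f(P''))$, where $P''$ runs over the conjugates of $P'$. Its horizontal divisor is $\sum_gg\bar P'$. We find that, for fixed $P'$, the number $\beta(P,P')$ is a linear function of $\tilde\sigma_P$.

Every component contains the reductions of ordinary points with infinitely many different $j$-invariants, and for these points $\tilde\sigma$ is a point mass. Using such points in each variable in turn, we see that $\beta_f$ is well defined and that, for CM points,
$$\beta(P,P')=\sum_{C,C'\in\mathcal C}\beta_f(C,C')\,\sigma_P(C)\,\sigma_{P'}(C').$$
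Now sum over $P\in\pi^*Z_1$ and $P'\in\pi^*Z_2$, and divide by $(\deg\pi)^2$. ∎

## 6. Proof of Theorem 3

### 6.1. The cycles

Each $f$ has a rational $q$-expansion, and $j\in\mathbb Q(f)$. So $f$ is a Hauptmodul, and $U$ is topologically generated by $U\cap\mathrm{SL}_2(\mathbb Z)$ and the matrices $\operatorname{diag}(1,u)$. We check that $\Omega_i$ is $U$-stable in cases (b) and (c). The standard generators of $\mathrm{SL}_2(\mathbb Z)$ act by $SQ=[c,-b,a]$ and $TQ=[a,b-2a,a-b+c]$.

Suppose $3\nmid d$. Modulo $3$ we have $\psi\equiv ab$ if $3\nmid a$, and $\psi\equiv-bc$ otherwise. Hence $\psi(TQ)\equiv\psi(Q)+1$. Also $\psi(SQ)-\psi(Q)=abc(a+c)\equiv0$.

Suppose $Q=[2A,b,2C]$ with $b$ odd. Then
$$\psi(Q)/2\equiv b(A-C+4AC)\pmod 8. \tag{6}$$
This is fixed by $S$ and is increased by $1$ under $T^2$.

The functions $\gamma_2$ and $\mathfrak f$ are fixed by $S$, and $\gamma_2\circ T=\zeta_3^{-1}\gamma_2$ and $\mathfrak f\circ T^2=\zeta_{48}^{-2}\mathfrak f$. The stabilizer of $\mathfrak f^{24}$ is $\langle S,T^2\rangle$, which is also the stabilizer of $[0,1,0]$ modulo $2$. Finally, $\operatorname{diag}(1,u)$ sends $Q$ to $[ua,b,c/u]$, and so multiplies $\psi$ by $u$ to the relevant modulus. It follows that $\Omega_i$ is $U$-stable.

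The same formulas show that exactly one coset $Ug$ carries a given $Q$ into $\Omega_i$. So $H_i$ has degree $h_i$, and in case (c) its roots are the powers $(\zeta_{48}^{\psi(Q)}\mathfrak f(\tau_Q))^{24/s}$ of the Yui–Zagier invariants. Moreover $\kappa=1$ if some $g$ carries both forms into their sets $\Omega_i$, and $\kappa=0$ otherwise.

In case (d), $Y_U=Y_0(2)$, and the condition $2\mid a$ says that the subgroup of order $2$ is $\mathcal O_i$-stable. So $\kappa$ is the number of common eigenlines of $\theta_1,\theta_2$ modulo $2$.

In all four cases $m_P=2/w_i$, so the left side of Theorem 3 is $R_f^2$. Also $\rho$ is a product of local factors $\rho_p$.

If $d_2=\ell^{2k}d_1$, then $\ell$ is prime to the level. The congruences defining $\Omega_i$ are invariant under scaling by units, so $\Lambda_\ell=\deg Z_1$.

### 6.2. The term from Theorem 2

In (a) and (b), $f$ is integral over $\mathbb Z[j]$ and $j\in\mathbb Z[f]$. Incongruent values of $j$ therefore give incongruent values of $f$, and $\beta_f=0$.

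In (c) and (d) we use $j=(\omega+16)^3/\omega$, where $\omega=-\mathfrak f^{24}$ or $\omega=\omega_2$. The same argument applies wherever $\omega$ is a unit. In particular $\beta_f=0$ for odd $\ell$.

Let $\ell=2$. Let $\phi:E\to E'$ be the $2$-isogeny attached to the point, and let $\lambda$ be its multiplier on Néron differentials. The expression of $\omega$ as a quotient of discriminants gives $v(\omega)=12v(\lambda)$. At an ordinary point this is $12$ if $\ker\phi$ is the kernel of reduction, and $0$ otherwise.

In (c) the CM points are ordinary, and $\ker\phi=\langle(\tau_Q+1)/2\rangle$ is not $\mathcal O_i$-stable. So their values are units and the term vanishes.

In (d), put $\omega'=2^{12}/\omega$, so that $j=(\omega'+256)^3/\omega'^2$. Applying the argument to $\omega'$ as well gives $\beta_f(C,C')=v_C(\omega)v_{C'}(\omega)/12$. The cycle $Z_i$ is stable under the Fricke involution $\omega\mapsto\omega'$, because $\mathfrak c_i$ is odd. So (5) gives
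$$\sum_C\sigma_i(C)v_C(\omega)=\sum_{P\in Z_i}m_Pv(\omega(P))=6\deg Z_i .$$
The term is therefore $3\deg Z_1\deg Z_2$. Together with $\Lambda_\ell$, this accounts for $V$.

### 6.3. Primes not dividing the level

Fix $x\in\mathbb Z$ with $x^2<D$. We say that a function $A(z)$ *represents* a function $r$ on $\mathbb Q_p$ at $x$ if $A(0)=r(x)$ and, when $\chi_p(x)=-1$,
$$A'(0)=\log p\int_{\mathbb Q_p^\times}r(x+u)\,d^\times u .$$
Since $\mathbb B_x$ is definite, some $p$ has $\chi_p(x)=-1$, and $\rho_p(x)=0$ for every such $p$. So if $A_p$ represents $\rho_p$ for all $p$, with $A_p=1$ for almost all $p$, Leibniz's rule gives
$$\sum_\ell\log\ell\int_{\mathbb Q_\ell^\times}\rho(x+u)\,d^\times u=\Big(\prod_pA_p\Big)'(0). \tag{7}$$

On the other side, $\log F(M)$ is the derivative at $z=0$ of $\prod_p[v_p(M)]_p$. Here $[k]_p=0$ for $k<0$, $[0]_p=1$, and for $k\ge1$
$$[k]_p=\sum_{i=0}^k\varepsilon(p)^{k-i}p^{iz}\quad(p\nmid g),\qquad[k]_p=\chi_p(x)+p^{kz}\quad(p\mid g).$$
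From now on write $v=v_p(m)$. The local computations below are symmetric in $d_1,d_2$ and allow $d_1=d_2$.

Let $\rho_p^*(d_1,d_2,y)$ count the orbits of pairs of forms over $\mathbb Z_p$, primitive or not, with these invariants. Put
$$r_p(d_1,d_2,y)=\rho_p^*(d_1,d_2,y)-p\,\rho_p^*(d_1/p^2,d_2/p^2,y/p^2).$$

**Lemma 7.** *Let $x\in\mathbb Q_p$ with $x^2\ne D$. The function $r_p(d_1,d_2,\cdot)$ is represented at $x$ by $[v]_p$ if $x$ is admissible, and by $0$ otherwise.*

*Proof.* The inadmissible case follows from (2), so let $x$ be admissible.

**Values.** If $\chi_p(x)=-1$, both values are $0$. Let $\chi_p(x)=1$. The stable lattice classes form a finite nonempty subtree of the Bruhat–Tits tree. The second term of $r_p$ vanishes unless $p\mid(g,m)$.

If $p\nmid m$, the order is maximal and the subtree is one vertex. The same holds if $\left(\frac{d_1}p\right)=-1$, and then $v$ is even. If $\left(\frac{d_1}p\right)=1$, take $Q_1=[0,b_1,0]$. Then
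$$x=b_1b_2,\qquad m=-d_1a_2c_2, \tag{8}$$
and the orbits are classified by $v_p(a_2)\in\{0,\dots,v\}$. In each case the count is the value of $[v]_p$ at $0$.

Suppose $p\mid(g,m)$. At each vertex, each $\theta_i$ is either scalar modulo $p$ or has exactly one eigenline. Two distinct eigenlines would make the $\theta_i$ generate $M_2(\mathbb F_p)$, contradicting $p\mid m$. So a vertex has valence $p+1$ if both $\theta_i$ are scalar, and valence $1$ otherwise. There are $I=\rho_p^*(d_1/p^2,d_2/p^2,x/p^2)$ vertices of the first kind. Such a tree has $pI+2$ vertices, so $r_p=2$, as required.

**Derivatives.** Let $\chi_p(x)=-1$ and put $y=x+2u$. Then $y$ is admissible exactly when $u\in\mathbb Z_p$, and
$$-m(y)=u^2+xu-m .$$
The involution $u\mapsto-m/u$ preserves $d^\times u$ and multiplies this expression by $-m/u^2$. It therefore reverses the sign of $\chi_p(y)$. By (2), $\chi_p(y)=1$ for $|u|_p>1$. Hence $\chi_p(y)=-1$ for $|u|_p<|m|_p$, and $\chi_p(y)$ has integral zero over $|m|_p\le|u|_p\le1$. Thus
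$$\int_{\mathbb Z_p}\big(1+\chi_p(x+2u)\big)\,d^\times u=v+1. \tag{9}$$

If $p\nmid g$, then $\varepsilon(p)=-1$ and $r_p(y)=\frac12(1+\chi_p(y))$ for admissible $y$. The integral of $r_p$ is $(v+1)/2$.

If $p\mid g$, then $p\mid x$. For admissible $y$ we have $r_p(y)=1+\chi_p(y)$, except on $|u|_p=1$, where $p\nmid m(y)$ and $r_p$ is $1$ instead of $2$. The integral of $r_p$ is $v$.

In both cases this is the derivative of $[v]_p$ at $0$, divided by $\log p$. ∎

If $p$ does not divide the level, inclusion–exclusion for primitivity gives
$$\rho_p(y)=\sum_{k_1,k_2}c(k_1,k_2)\;r_p\Big(\frac{d_1}{k_1^2},\frac{d_2}{k_2^2},\frac y{k_1k_2}\Big), \tag{10}$$
where $k_i$ runs over the powers of $p$ dividing $\mathfrak c_i$. The measure $d^\times u$ is invariant under scaling, so Lemma 7 represents each term.

### 6.4. Primes dividing the level

By (2) we may assume that $x$ is admissible.

**The prime 3, in (b) and in (c) with $3\mid s$.** Modulo $3$, the set $\Omega_i$ consists of $\pm[1,0,1]$ if $d_i\equiv2$, and of $\pm[1,0,-1]$ and $\pm[0,1,0]$ if $d_i\equiv1$. We claim that $\rho_3$ is represented by
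$$A_3=\delta\,\big(\mathbf 1_{m\equiv d_1+d_2-1\ (3)}\,[v]_3+[v-2]_3\big).$$

Suppose one discriminant, say $d_1$, is $1$ modulo $3$. Then $\chi_3=1$ and we use (8). We have $Q_2\in\Omega_2$ exactly when $3\mid b_2$ or $3\mid(a_2,c_2)$. The first condition means $m\equiv d_2\equiv d_1+d_2-1$, and then $v=0$. The second holds for $\max(v-1,0)$ orbits. This proves the claim in this case.

Suppose $d_1\equiv d_2\equiv2$. The other forms of this discriminant modulo $3$ are $\pm[1,\pm1,-1]$, and they are orthogonal to $[1,0,1]$. So $\rho_3(y)=\mathbf 1_{3\nmid y}\,r_3(y)$. Since $3\nmid x$ is equivalent to $3\mid m$, the values agree. If $v$ is odd, omitting the set $3\mid y$ lowers the integral from $(v+1)/2$ to $v/2$. This is the mean of $(v+1)/2$ and $(v-1)/2$, as claimed.

**The prime 2 in (c).** Here $\chi_2=1$. Let $s_2$ be the $2$-part of $s$. By (6) and (8), we must count the orbits of forms $Q_2=[2A,b_2,2C]$ with
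$$m/4=-d_1AC,\qquad A\equiv C+4AC\pmod{s_2}.$$
The congruence forces $(A,s_2)=(C,s_2)$; call this number $r$.

For $r=s_2$ the number of orbits is the value of $[v_2(m/4r^2)]_2$ at $0$. For $r<s_2$ there is at most one orbit. In that case $A/r$ and $C/r$ are odd, and the congruence becomes $AC/r^2\equiv1+4r\pmod{s_2/r}$. This says $m/4r^2\equiv3\pmod{s_2/r}$. Hence $\rho_2$ is represented by
$$A_2=\sum_{r\mid s_2,\ \ m/4r^2\equiv3\ (s_2/r)}[v_2(m/4r^2)]_2 .$$
The number $19(d_1+d_2-1)$ is $3$ modulo $8$ and $d_1+d_2-1$ modulo $3$. So the conditions at $2$ and $3$ combine into the one in $\Phi_f$.

**The prime 2 in (d).** Since the conductors are odd, all forms over $\mathbb Z_2$ of these discriminants are primitive. So $\rho_2(y)$ counts the oriented edges of the tree of stable lattices. For admissible $y$ this gives
$$\rho_2(y)=2r_2(y)-(1+\chi_2(y)).$$
If $g$ is odd, then $\chi_2=1$ and $\rho_2(x)=2v$, so $A_2=2[v-1]_2$. If $g$ is even, then $16\mid D$, so $v\ne1$. The value $\rho_2(x)$ is $0$ for $v=0$ and $1+\chi_2(x)$ otherwise. When $\chi_2(x)=-1$, the integral is $2v-(v+1)=v-1$ by (9). So $A_2=[v-1]_2$.

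### 6.5. Conclusion

Each of the factors above at a prime $p$ is unchanged when $(d_1,d_2,x)$ is replaced by $(d_1/k_1^2,d_2/k_2^2,x/k_1k_2)$ with $p\nmid k_1k_2$. The function $c$ is multiplicative. Expanding the product in (7) by means of (10) therefore gives
$$\sum_{k_1\mid\mathfrak c_1,\ k_2\mid\mathfrak c_2}c(k_1,k_2)\log\Phi_f\big(m/k_1^2k_2^2\big).$$
Here $\Phi_f$ is formed with the discriminants $d_i/k_i^2$, and a term is present only when $x/k_1k_2$ is admissible for them at every prime. Summing over $x$ and applying Theorems 1 and 2 proves Theorem 3. ∎

## 7. The Lauter–Viray conjecture

Suppose $(\mathfrak c_1,\mathfrak c_2)=1$, and let $J$ be the resultant of the two Hilbert class polynomials. For each prime $p$, choose $d_{(p)}\in\{d_1,d_2\}$ with conductor prime to $p$.

**Corollary 8.** *For every prime $\ell$,*
$$\frac8{w_1w_2}\,v_\ell(J)=2\Lambda_\ell+\sum_{x}\lambda_\ell\prod_{p\mid m,\ p\ne\ell}\rho_p .$$
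*The sum is over $x\equiv D\pmod 2$ with $x^2<D$ and $\chi_\ell(x)=-1$. The term $\Lambda_\ell$ is $h_1'$ if $d_2=\ell^{2k}d_1$, and $0$ otherwise. With $v=v_p(m)$, the local factors are as follows.*

| $\left(\frac{d_{(p)}}p\right)$ | $\rho_p$ for $p\nmid\mathfrak c_1\mathfrak c_2$ | $\lambda_p$ for $p\nmid\mathfrak c_1\mathfrak c_2$ | $\rho_p$ for $p\mid\mathfrak c_1\mathfrak c_2$ | $\lambda_p$ for $p\mid\mathfrak c_1\mathfrak c_2$ |
|---|---|---|---|---|
| $1$ | $v+1$ | does not occur | $2$ | does not occur |
| $-1$ | $\mathbf 1_{v\text{ even}}$ | $(v+1)/2$ | $0$ | $1$ |
| $0$ | $1+\chi_p(x)$ | $v$ | $\mathbf 1_{v=2}$ | $2$ |

*Proof.* Let $p\mid m$. If $p\nmid\mathfrak c_1\mathfrak c_2$, then $A_p=[v]_p$. If $p$ divides a conductor, say $\mathfrak c_2$, then $p\mid m$ implies that $x/p$ is admissible for $(d_1,d_2/p^2)$. So (10) gives $A_p=[v]_p-[v-2]_p$, with the second term formed for that pair.

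If $p$ divides $d_{(p)}$ but not the other discriminant of a pair, then the corresponding $m$ has valuation at most $1$. So in the last row, every $[k]_p$ that occurs with $k\ge1$ equals $\chi_p(x)+p^{kz}$. Taking values and derivatives at $0$ gives the table. ∎

This is the conjecture of [LV], with three corrections to the statement in its arXiv version.

1. The exponent of $J$ is $8/w_1w_2$, not $2$.
2. The term $\Lambda_\ell$ occurs twice, once for each of $x=\pm\sqrt D$.
3. The last entry of the table is $2$, not $1$.

These corrections agree with the special cases proved in [LV]. For the third, take $(d_1,d_2)=(-8,-12)$. Then $|J|=54000-8000=2^4\cdot5^3\cdot23$, so $v_2(J^2)=8$. The contributing values are $x=0,\pm8$, and they give $4\lambda_2$.
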